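# Condorcet Extensions and Eight Voters: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Dong, and Peters (2024) showed that, with three candidates, eight voters suffice to force the reinforcement paradox on every Condorcet extension. Their proof is a SAT computation, and their proof by hand covers only anonymous rules. We prove the full theorem in less than a page. The new observation is that the two orientations of the three-voter Condorcet cycle constrain each other: in one of them, the winner cannot depend on who casts which ballot. We also show by hand that a simple refinement of maximin avoids the paradox for up to seven voters, so the exact threshold no longer depends on a computer. Finally, we remove the case analysis from their proof that homogeneous Condorcet extensions avoiding the no-show paradox refine maximin.

## 1 Introduction

Majority rule settles an election between two candidates, but a third candidate can make the majority preferences cyclic. Condorcet (1785) proposed to elect a candidate who wins all pairwise contests whenever there is one. Rules that do so are called *Condorcet extensions*. A prominent example is *maximin*, which elects the candidates whose worst pairwise defeat is smallest.

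Such rules can behave badly when the electorate changes. Young and Levenglick (1978) found that they violate *reinforcement*: two groups of voters may agree on a winner separately and yet reach a different outcome together. Moulin (1988b) found that, with four or more candidates, they sometimes reward a voter for staying home. This is the *no-show paradox*.

Brandt, Dong, and Peters (2024), henceforth BDP, studied both phenomena for three candidates. Answering a question of Moulin, they showed that reinforcement becomes impossible at exactly eight voters. Both directions rely on computation. The impossibility was established by a SAT solver, and the unsatisfiable cores they extracted involve hundreds or thousands of profiles. Their readable proof needs the extra assumption of anonymity. The matching rule for seven voters was obtained by integer programming and checked by a program.[^1]

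In this paper, we prove the eight-voter theorem by hand, with no assumption of anonymity, neutrality, or resoluteness. We know of no earlier proof of this kind. It consists of two short lemmas and a single eight-voter profile. That profile and its two decompositions come from BDP's proof for anonymous rules. What we add is a pigeonhole argument that derives, from the other axioms, the one instance of anonymity that is needed. We complement this with a new seven-voter rule that can be verified by hand, and with a shorter proof of BDP's theorem on the no-show paradox.

Section 2 fixes notation. Section 3 treats reinforcement, with the main proof in Section 3.1 and the lower bound in Section 3.2. Section 4 treats participation. The three theorems are proved independently of one another and use no outside results.

[^1]: Statement numbers and comparisons refer to the November 2024 preprint of BDP.

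## 2 Preliminaries

The candidates are $A=\{a,b,c\}$, and $N^*$ is the set of potential voters. A *profile* $P$ assigns a strict ranking of $A$ to each voter in a finite non-empty *electorate* $N\subseteq N^*$. We write $|P|$ for the number of voters, and $xyz$ for the ranking with $x$ first and $z$ last. Two profiles are *disjoint* if their electorates are, and then $P+P'$ denotes their union.

The *margin* $m_{x,y}(P)$ is the number of voters who prefer $x$ to $y$ minus the number who prefer $y$ to $x$. We say that $x$ *beats* $y$ if this margin is positive, and that they *tie* if it is zero. Margins add up over disjoint profiles, and margins between distinct candidates have the parity of $|P|$.

A candidate is a *Condorcet winner* if it beats both others, and a *weak Condorcet winner* if nobody beats it. The *maximin winners* are the candidates $x$ that minimize
$$d_x=\max_{y\in A} m_{y,x},$$
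where $m_{x,x}=0$. If weak Condorcet winners exist, they are exactly the maximin winners.

A *social choice function* $f$ assigns a non-empty set $f(P)\subseteq A$ to every profile. It is

- a *Condorcet extension* if $f(P)=\{x\}$ whenever $x$ is the Condorcet winner of $P$;
- a *refinement of maximin* if it only selects maximin winners;
- *resolute* if it always selects exactly one candidate;
- *anonymous* if renaming the voters never changes the outcome.

## 3 Reinforcement

The following axiom was used by Young (1975) to characterize scoring rules.

**Definition 1 (Reinforcement).** A social choice function $f$ satisfies *reinforcement* if $f(P+P')=f(P)\cap f(P')$ for all disjoint profiles $P,P'$ that have a winner in common.

The conflict with Condorcet's principle is traditionally shown by adding a majority cycle to another profile so as to overturn its winner. This takes 13 voters in the argument of Young and Levenglick (1978) as presented by Moulin (1988a, Theorem 9.2), and 9 voters in a version due to Keyvan Kardel (see Zwicker, 2016, Proposition 2.5). We use the same device.

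### 3.1 Proof for Eight Voters

A *Condorcet triple* is a profile in which three voters hold the rankings $xyz$, $yzx$, and $zxy$. In it, $x$ beats $y$, $y$ beats $z$, and $z$ beats $x$, each by a margin of 1. There are two *orientations*, $\{abc,bca,cab\}$ and $\{acb,cba,bac\}$, whose majority relations are opposite. Without anonymity, triples of the same orientation could have different winners.

In both lemmas, $f$ is a Condorcet extension that satisfies reinforcement. The first says that the outcome of a triple dictates how the other voters break a tie. It merges four steps in the proof of BDP's Theorem 3.

**Lemma 1.** *Let $C$ be a Condorcet triple with rankings $xyz$, $yzx$, $zxy$, and suppose that $x\in f(C)$. Let $Q$ be a profile disjoint from $C$ in which $x$ and $z$ tie and both beat $y$. Then $f(Q)=\{z\}$.*

*Proof.* Since $Q$ contains a tie, its margins are even, so $m_{z,y}(Q)\ge2$. Let $R$ be either $C$ itself or just its voter with ranking $yzx$. Either way, $m_{z,x}(R)=1$ and $m_{z,y}(R)=-1$, so $z$ is the Condorcet winner of $Q+R$. By reinforcement, no candidate other than $z$ can win in both $Q$ and $R$. But $x$ wins for the first choice of $R$, and $y$ wins for the second. Hence $x,y\notin f(Q)$. ∎

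The second lemma is our replacement for anonymity.

**Lemma 2.** *If $|N^*|\ge8$, then all Condorcet triples of one of the two orientations have the same unique winner.*

*Proof.* Suppose not. Then, for each orientation, at least two candidates win some triple of that orientation. For each such winner, mark the pair consisting of it and the candidate who beats it there. Each orientation marks at least two of the three pairs, so some pair $\{x,z\}$ is marked by both. As the orientations are opposite, $x$ wins a triple $C$ in which $z$ beats $x$, and $z$ wins a triple $C'$ in which $x$ beats $z$.

These triples occupy at most six voters. Let $Q$ consist of two further voters with rankings $xzy$ and $zxy$, where $y$ is the third candidate. Lemma 1 gives $f(Q)=\{z\}$ when applied to $C$, and $f(Q)=\{x\}$ when applied to $C'$, a contradiction. ∎

**Theorem 1** (BDP, Fact 1). *If $|N^*|\ge8$, then no Condorcet extension satisfies reinforcement.*

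*Proof.* Suppose that $f$ does. By Lemma 2, we can name the candidates so that $f(C)=\{a\}$ for every triple $C$ with rankings $abc$, $bca$, $cab$, whoever its voters are. Consider the following profile $P$, with one column per voter.

$$
\begin{array}{cccc|cccc}
1&2&3&4&5&6&7&8\\ \hline
a&c&\mathbf c&\mathbf a&\mathbf b&a&a&c\\
c&a&\mathbf a&\mathbf b&\mathbf c&c&c&a\\
b&b&\mathbf b&\mathbf c&\mathbf a&b&b&b
\end{array}
$$

Voters 3, 4, and 5 form such a triple, so their outcome is $\{a\}$. Three of the other five voters rank $a$ first, so $a$ is their Condorcet winner. Reinforcement yields $f(P)=\{a\}$.

Now split $P$ at the vertical line. In each half, $a$ and $c$ tie and both beat $b$. Each half is also disjoint from some triple won by $a$, since we may assign $abc$, $bca$, $cab$ to any three voters outside it. By Lemma 1, both halves have outcome $\{c\}$. Reinforcement yields $f(P)=\{c\}$, a contradiction. ∎

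This completes the main proof. The two-voter profile in Lemma 2 may explain why the computer proof was so large. BDP's formula contained only relabelings of the profiles in their anonymous proof, and none of those has two voters. They do use such a profile in their Theorem 4, but there anonymity and neutrality determine its outcome.

### 3.2 Lower Bound

We now show that eight cannot be lowered. Like BDP (Section 4.4), we refine maximin by a tie-breaking scheme that treats the candidates unequally and depends on the number of voters. Ours requires no table of scores.

Call $c$ *favored* in a profile with $n$ voters if it is a weak Condorcet winner and $m_{c,a}+m_{c,b}>n/3$. The rule $g$ elects $c$ if $c$ is favored. Otherwise, it elects the first maximin winner in the order
$$
\begin{cases}
b,a,c&\text{if $b$ beats $a$ and $n\le6$,}\\
a,b,c&\text{otherwise.}
\end{cases}
$$
Thus $g$ is an anonymous and resolute refinement of maximin, and in particular a Condorcet extension.

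**Theorem 2.** *If $|N^*|\le7$, then $g$ satisfies reinforcement.*

*Proof.* Call a profile *cyclic* if it has no weak Condorcet winner, so that its majority relation is a 3-cycle. We begin with two observations.

(i) Each voter agrees with at most two edges of a 3-cycle, so the three margins along it sum to at most $n$. By parity, a cyclic profile with $n\le6$ therefore has margins $1,1,1$ (with $n\in\{3,5\}$), or $3,1,1$ (with $n=5$), or $2,2,2$ (with $n=6$). It has at least two maximin winners, so $g$ does not elect $c$.

(ii) Let $n\in\{2,4\}$. By (i), a weak Condorcet winner exists. Since positive margins are at least $2>n/3$, candidate $c$ is favored if and only if it is a weak Condorcet winner and beats someone. If $g$ elects $c$, then $c$ is favored, because if $c$ ties both opponents, one of them is also a weak Condorcet winner. If $g$ elects $b$, then $a$ is not a weak Condorcet winner, because otherwise the two tie and $a$ comes first.

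Now suppose that $g$ elects $x$ in disjoint profiles $P$ and $P'$. We must show that it elects $x$ in $S=P+P'$.

*Case 1: Neither part is cyclic.* Then $x$ is a weak Condorcet winner of both parts and of $S$. If a part has odd size, $x$ is the Condorcet winner of that part and hence of $S$. So assume that each part has two or four voters.

If $x=c$, then $c$ is favored in both parts by (ii), and hence in $S$.

Let $x\ne c$. Any other weak Condorcet winner of $S$ ties $x$ in $S$, and thus in both parts. If $c$ were favored in $S$, it would therefore tie $x$ in both parts and beat the third candidate in at least one. It would then be favored in that part, which is impossible. This settles $x=a$. If $x=b$ and $a$ ties $b$ in both parts, then $a$ loses to $c$ in both by (ii), and hence in $S$. So $a$ is not a maximin winner of $S$, and $b$ is elected.

In the remaining cases, we may assume that $P$ is cyclic, so $x\ne c$ by (i). Name the other candidates so that in $P$, $x$ beats $y$, $y$ beats $z$, and $z$ beats $x$. If $z\neq c$, then $z$ precedes $x$ in the order used for $P$, so $z$ is not a maximin winner. By (i),
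$$z\ne c\quad\Longrightarrow\quad |P|=5\ \text{ and }\ m_{y,z}(P)=3. \tag{$*$}$$

*Case 2: $P'$ is also cyclic, or $|P|=6$.* If $P'$ is cyclic, both parts have three voters. By $(*)$, $x$ loses to $c$ in both. So $S$ is a six-voter cycle with equal margins in which $x$ beats the other member of $\{a,b\}$, and $x$ is elected.

If $|P|=6$, then $z=c$ by $(*)$, and $P'$ is a single voter who ranks $x$ first. So $S$ is a cycle in which $x$ loses by 1 and $y$ loses by 3, and $x$ is elected.

*Case 3: $|P|\in\{3,5\}$ and $P'$ is not cyclic.* Here $m_{z,x}(P)=1$ and $x$ is a weak Condorcet winner of $P'$. In particular, $x$ beats $y$ in $S$.

Suppose that $|P'|$ is odd. Then $x$ is the Condorcet winner of $P'$ and a weak Condorcet winner of $S$, so only $z$ could be elected instead. If $z\ne c$, then $z$ loses to $y$ in $S$ by $(*)$. If $z=c$, then it is not favored in $S$, since
$$m_{c,x}(S)+m_{c,y}(S)\le|P'|-1\le|S|/3.$$
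The last inequality holds because $|P'|=1$ or $|P'|=|P|=3$. Either way, $x$ is elected.

Suppose that $|P'|$ is even. If $x$ beats $z$ in $P'$, it is the Condorcet winner of $S$. So assume that they tie in $P'$. Then $y$ still beats $z$ in $S$. For $z\ne c$, this follows from $(*)$. For $z=c$, it holds because $c$ does not beat $y$ in $P'$, as it would otherwise be favored there. Hence $S$ is a cycle in which $x$ loses by 1, and $x$ is a maximin winner.

- If $x=a$, then $a$ comes first in the order for $S$: either $y=b$ and $a$ beats $b$, or $z=b$ and $|S|=7$ by $(*)$.
- If $x=b$, then by (ii) some candidate beats $a$ by at least 2 in $P'$. This is the same candidate who beats $a$ in $P$. Indeed, if $a=z$, then $a$ ties $b$ in $P'$, and if $a=y$, then $c$ does not beat $a$ in $P'$. So $a$ loses by at least 3 in $S$, and $b$ is elected. ∎

## 4 Participation

In this section, $N^*$ is infinite. A social choice function is *homogeneous* if $f(2P)=f(P)$ for every profile $2P$ that consists of two copies of $P$.

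**Definition 2 (Optimist participation).** A social choice function satisfies *optimist participation* if, whenever a voter joins a profile, her favorite among the new winners is at least as good for her as her favorite among the old winners.

By induction, the same then holds when several voters with a common ranking join.

BDP show that these two axioms force a Condorcet extension to refine maximin. Holliday and Pacuit (2023) had reached that conclusion from different axioms. Both proofs classify the possible patterns of margins. We keep the voters that BDP add in their hardest case, and avoid the classification by naming the candidates after an offending winner. The following lemma goes back to Moulin (1988b) and Pérez (1995); see also Holliday (2024).

**Lemma 3.** *Let $f$ be a Condorcet extension satisfying optimist participation, and let $\{x,y,z\}=A$. If $m_{y,x}(P)>\max\{0,m_{z,y}(P)\}$, then $x\notin f(P)$.*

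*Proof.* Put $k=m_{y,x}(P)$. By parity, $m_{z,y}(P)\le k-2$. After adding $k-1$ voters with ranking $xyz$, candidate $y$ beats both $x$ and $z$ and is thus the only winner. Had $x$ won in $P$, it would have remained a winner, since all added voters rank it first. ∎

**Theorem 3** (BDP, Theorem 5). *Every homogeneous Condorcet extension satisfying optimist participation selects only maximin winners.*

*Proof.* Suppose that some candidate in $f(P)$, call it $c$, is not a maximin winner. Then $d_c>0$. Let $b$ be a candidate who beats $c$ by $d_c$, let $a$ be the third candidate, and write
$$p=m_{a,b}(P),\qquad q=m_{b,c}(P)=d_c,\qquad r=m_{c,a}(P).$$
Lemma 3 gives $p\ge q$. So $d_b\ge d_c$, and the maximin winner must be $a$. Hence $r\le d_a<q$, and $r\le q-2$ by parity.

By homogeneity, $c\in f(2P)$. Add $p-q+1$ voters with ranking $bca$ to $2P$. The margins become
$$m_{b,c}=p+q+1,\qquad m_{a,b}=p+q-1>0,\qquad m_{c,a}\le p+q-3.$$
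Lemma 3 now excludes both $c$ and $b$. The only winner is $a$, whom the added voters rank below $c$. This contradicts optimist participation. ∎

## 5 Conclusion

Theorems 1 and 2 answer Moulin's question without a computer: for three candidates, a Condorcet extension satisfying reinforcement exists if and only if there are at most seven potential voters. The step that removes anonymity rests on a simple count. Two Condorcet triples leave at least two of eight voters free, and those two voters cannot break their tie in both directions.

Our rule $g$ is meant only to certify the threshold. BDP's computer-generated rule has further properties, among them participation and a one-sided form of reinforcement for eight voters, which we do not claim for $g$. It would be interesting to find an equally simple rule that has these properties as well.

## References

F. Brandt, C. Dong, and D. Peters (2024). Condorcet-consistent choice among three candidates. arXiv:2411.19857. Journal version in *Games and Economic Behavior* 153:113–130, 2025.

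Marquis de Condorcet (1785). *Essai sur l'application de l'analyse à la probabilité des décisions rendues à la pluralité des voix.* Imprimerie Royale.

W. H. Holliday (2024). An impossibility theorem concerning positive involvement in voting. arXiv:2401.05657.

W. H. Holliday and E. Pacuit (2023). An extension of May's Theorem to three alternatives: axiomatizing Minimax voting. arXiv:2312.14256.

H. Moulin (1988a). *Axioms of Cooperative Decision Making.* Cambridge University Press.

H. Moulin (1988b). Condorcet's principle implies the no show paradox. *Journal of Economic Theory* 45(1):53–64.

J. Pérez (1995). Incidence of no-show paradoxes in Condorcet choice functions. *Investigaciones Económicas* 19(1):139–154.

H. P. Young (1975). Social choice scoring functions. *SIAM Journal on Applied Mathematics* 28(4):824–838.

H. P. Young and A. Levenglick (1978). A consistent extension of Condorcet's election principle. *SIAM Journal on Applied Mathematics* 35(2):285–300.

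W. S. Zwicker (2016). Introduction to the theory of voting. In *Handbook of Computational Social Choice*, Chapter 2. Cambridge University Press.
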